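\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\tN}{\widetilde{\nabla}}
\newcommand{\tL}{\widetilde{L}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Blocks and Gram Determinants of the Brauer Type Algebras of Pseudo Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the blocks of Chen's algebra $B_G(\Upsilon)$ for every finite pseudo reflection group $G$ and all values of the loop parameters, zero included. They come from a Jantzen sum formula and a product formula for the Gram determinants, which involve only characters of subgroups of $G$. We also show that $\dim B_G(\Upsilon)$ does not depend on the loop parameters, with a single exception in type $G_{26}$, and that $B_G(\Upsilon)$ is cellular for all loop parameters when $G$ is a finite Coxeter group. We obtain the decomposition matrices for the groups $G(m,p,n)$ and, apart from special parameters of $G_{32}$, for the exceptional groups of rank at most $4$.
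\end{abstract}

\section{Introduction}

The complex Brauer algebra $B_n(\tau)$ is understood for every $\tau$. It is generically semisimple \cite{We} and always cellular \cite{GL}. Its singular parameters were found in \cite{Ru}, a recursion for its Gram determinants in \cite{RS}, its blocks in \cite{CDM}, and its decomposition matrices in \cite{Mart}.

Chen \cite{Ch1} attached an algebra $B_G(\Upsilon)$ to each finite pseudo reflection group $G$. In simply-laced type it is the algebra of Cohen, Frenk and Wales \cite{CFW}. He proved cellularity and generic semisimplicity for dihedral groups, and treated $H_3$ in \cite{Ch2}. After work of Marin \cite{Mar}, Andreou \cite{An} proved generic semisimplicity for all $G$, constructed the generic simple modules, and decided when the algebra is free over a ring in which the loop parameter is inverted. Liu and Luan \cite{LL} found the singular parameters in types $D$ and $E$. Decomposition numbers for some related diagram algebras of type $G(m,p,n)$ are given in \cite{BCD,BC}.

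In this paper we describe $B_G(\Upsilon)$ at the singular parameters, for all $G$. The datum $\Upsilon$ consists of numbers $\mu_s$, indexed by the set $R$ of pseudo reflections, and loop parameters $\tau_H$, indexed by the reflection hyperplanes. As in \cite{Ch2,An}, \emph{all $\mu_s$ are assumed nonzero}. The $\tau_H$ are arbitrary. The algebra of a product of groups is the tensor product of their algebras, so we take $G$ irreducible.

The standard modules $\Delta(a)$ are indexed by the set $\Lambda$ of conjugacy classes of admissible pairs $a=(A,\theta)$ (Definition 3.1). Here $A$ is a set of pairwise transverse hyperplanes and $\theta$ is an irreducible representation of its stabilizer $N_A$. The set $\Lambda$ does not depend on the $\tau_H$, and $\Delta(a)=\Ind_{N_A}^G\theta$ as a $G$-module. Writing $\theta$ also for the character, put
\[
n(a)=|A|,\qquad z_a=\sum_{s\in R\cap N_A}\mu_s\frac{\theta(s)}{\theta(1)}-\sum_{H\in A}\tau_H .
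\]
For $b=(C,\eta)$, let $I_{ab}$ be the multiplicity of $\eta$ in the sum of those fibres of $\Ind_{N_A}^G\theta$ which lie over conjugates of $A$ containing $C$. The matrix $I$ is unitriangular. Section 4.1 defines explicit integers $d(a)\le n(a)$. With $d$ the diagonal matrix of these integers, put
\[
J=d-I\,d\,I^{-1}.
\]
This is an integer matrix, and $J_{ab}=0$ unless $n(b)<n(a)$.

Replace every $\tau_H$ by $\tau_H+h$, where $h$ is a variable. Then $\Delta(a)$ has a Gram matrix $\Phi_a(h)$, and at $h=0$ a Jantzen filtration $\Delta(a)\supset\Delta^1(a)\supset\cdots$. Our main results are as follows.

\medskip
\noindent{\bf Theorem 4.1.} {\it We have $\dim B_G(\Upsilon)=\sum_{a\in\Lambda}(\dim\Delta(a))^2$, unless $G=G_{26}$, all $\mu_s$ are equal and all $\tau_H$ vanish. In that case the dimension is larger by $18$. If $G$ is a Coxeter group, then $B_G(\Upsilon)$ is cellular with cell modules $\Delta(a)$.}

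\medskip
\noindent{\bf Theorem 5.1.} {\it For every $G$ and $\Upsilon$ the following hold.
\begin{itemize}
\item[(1)] $\displaystyle\det\Phi_a(h)=\prod_{n(b)<n(a)}\Big(h+\frac{z_b-z_a}{n(a)-n(b)}\Big)^{J_{ab}\dim\Delta(b)}$.
\item[(2)] $\displaystyle\sum_{i>0}[\Delta^i(a)]=\sum_{b:\,z_b=z_a}J_{ab}\,[\Delta(b)]$ in the Grothendieck group.
\item[(3)] $\Phi_a(0)$ is singular if and only if some $b$ has $J_{ab}\ne0$ and $z_b=z_a$.
\item[(4)] The blocks of $B_G(\Upsilon)$ correspond to the connected components of the graph on $\Lambda$ in which $a$ and $b$ are joined when $J_{ab}\neq0$ and $z_a=z_b$.
\end{itemize}}

In Section 6 we compute the decomposition matrices of all irreducible $G$ other than $G_{33}$, $G_{34}$, $E_6$, $E_7$, $E_8$, and $G_{32}$ at special values of the $\mu_s$. In these remaining cases Theorem 5.1 holds, but we do not obtain the whole matrix.

Admissible pairs and the modules $\Delta(a)$ are due to Andreou \cite{An}, following \cite{CFW,Mar}. We locate the zeros of a determinant by a central element and count them by degree. This is the method of Shapovalov and Jantzen \cite{Sh,Ja}; for $B_n(\tau)$ the central element is used in \cite{DWH}. Lyle and Mathas \cite{LM} found the blocks of cyclotomic Hecke algebras from a sum formula. Our degree count runs over all values of $h$, including those where a loop parameter vanishes. Sections 3 and 4 give the control that is needed at those values.

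\section{Preliminaries}

\subsection{The algebra $B_G(\Upsilon)$}

Let $G\subset U(V)$. For a reflection hyperplane $H$, let $G_H$ be its pointwise stabilizer and $\alpha_H$ a unit normal vector, called its root. Distinct hyperplanes $H,K$ are \emph{transverse}, written $H\pitchfork K$, if no third reflection hyperplane contains $H\cap K$. Their roots are then orthogonal. ``Non-transverse'' will mean distinct and not transverse. For $H\ne K$ put
\[
\varphi(H,K)=\sum_{s\in R,\ sK=H}\mu_s\,s .
\]
The root of each $s$ in this sum lies in the span of $\alpha_H$ and $\alpha_K$ \cite[Lemma 5.4]{Ch1}. The parameters $\mu_s$ and $\tau_H$ are constant on conjugacy classes.

\begin{defi}[\cite{Ch1}]
The algebra $B=B_G(\Upsilon)$ is generated by $\C G$ and elements $e_H$, with the relations
\begin{itemize}
\item[(1)] $se_H=e_Hs=e_H$ for $s\in G_H$;
\item[(2)] $e_H^2=\tau_He_H$;
\item[(3)] $we_H=e_{wH}w$ for $w\in G$;
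\item[(4)] $e_He_K=e_Ke_H$ if $H\pitchfork K$;
\item[(5)] $e_He_K=\varphi(H,K)e_K=e_H\varphi(H,K)$ if $H,K$ are non-transverse.
\end{itemize}
\end{defi}

We do not impose the extra relation $(1)'$ of \cite{Ch2}. A \emph{collection} is a set $C$ of pairwise transverse hyperplanes. Put $e_C=\prod_{H\in C}e_H$ and $G_C=\prod_{H\in C}G_H$, and let $N_C$ be the stabilizer of $C$. A product $e_He_C$ equals $\tau_He_C$, or $e_{C\cup\{H\}}$, or $\varphi(H,K)e_C$ for some $K\in C$. So the elements $we_C$ span $B$.

Let $\B$ be the $\C[h]$-algebra with the same presentation, where $\tau_H$ is replaced by $t_H=\tau_H+h$. If $G=G_{26}$, we also impose $e_He_K=0$ in $\B$ for all $H\pitchfork K$. Put $B'=\B/h\B$. Thus $B'=B$ for $G\ne G_{26}$.

\subsection{Parabolic subgroups of rank 3}

A hyperplane $L$ \emph{links} a transverse pair $P=\{H_1,H_2\}$ if it is non-transverse to both members. The pointwise stabilizer of $H_1\cap H_2\cap L$ is then an irreducible parabolic subgroup of rank $3$. We use the following facts from the classification; see \cite[Appendix C]{OT} and \cite{LT}.

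\begin{itemize}
\item[(F1)] The irreducible groups of rank $3$ with a transverse pair are $A_3$, $H_3$, $G_{25}$, $G_{26}$, and $G(m,p,3)$ with $p<m$.
\item[(F2)] Among larger irreducible groups, $G_{26}$ is parabolic in none, $H_3$ only in $H_4$, and $G_{25}$ only in $G_{32}$.
\item[(F3)] In $H_3,H_4,G_{25},G_{32}$, hyperplanes with orthogonal roots are transverse. The maximal collections, called \emph{frames}, have as many members as the rank, and each transverse pair lies in one frame. In $H_3$ and $G_{25}$ each hyperplane lies in one frame. In $H_4$ and $G_{32}$ the roots orthogonal to a given root form a system of type $H_3$ and $G_{25}$ respectively.
\item[(F4)] In $F_4$, $G_{29}$ and $G_{31}$ every transverse pair lies in a parabolic subgroup $G(2,1,3)$ or $G(4,2,3)$.
\end{itemize}

We need coordinates for $G_{25}$ and $G_{26}=G_{25}\times\{\pm1\}$. Let $\omega=e^{2\pi i/3}$, and let $\alpha_1,\alpha_2,\alpha_3$ be the standard basis, with coordinates $x_i$. Let $r_i$ and $r$ be the reflections with eigenvalue $\omega$ along $\alpha_i$ and $(1,1,1)$. They generate $G_{25}$. Write $\mu_1,\mu_2$ for the parameters of $r,r^{-1}$. The group $\langle r_i,r\rangle$ is parabolic of type $G_4$. Its central involution $\kappa_i$ is minus the matrix transposing the other two coordinates. The reflections carrying $H_i=\alpha_i^\perp$ to $L=(1,1,1)^\perp$ are $r_irr_i^{-1}$ and $r_i^{-1}r^{-1}r_i=r_ir\kappa_i$. Hence
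\begin{equation}\label{g4}
\varphi(L,H_i)v=r_ir(\mu_1+\mu_2\kappa_i)v\qquad\text{whenever } r_iv=v .
\end{equation}

\section{Admissible Pairs and Standard Modules}

\subsection{Relations in rank 3}

Let $P=\{H_1,H_2\}$ be a transverse pair in an irreducible parabolic subgroup $Y$ of rank $3$. For a $G_P$-fixed vector $v$ of a $G$-module, consider the condition
\begin{equation}\label{R}
\varphi(L,H_1)v=\varphi(L,H_2)v\quad\text{for all hyperplanes $L$ of $Y$ that link $P$.}
\end{equation}
For right modules the condition is $v\varphi(H_1,L)=v\varphi(H_2,L)$. The element $e_P$ satisfies both, as one sees by computing $e_Le_P$ and $e_Pe_L$ in two ways.

For $Y=A_3$, let $\Gamma$ be the stabilizer of $P$ in $Y$. For $Y=H_3$ or $G_{25}$, let $\Gamma$ consist of the elements of $Y$ that permute the frame of $Y$ containing $P$ evenly.

For $Y=A_3$ or $H_3$ put $u=1$. For $Y=G_{25}$, let $\gamma\in Y$ exchange $H_1,H_2$ and multiply the third root of the frame by $-\omega$. It is unique modulo $G_P$, and has order $6$ modulo $G_P$. On $G_P$-fixed vectors let $u$ be the projection onto the sum of the eigenspaces of $\gamma$ with eigenvalue different from $\mu_1/\mu_2$. This is a polynomial in $\gamma$, and $u=1$ if $\mu_1^6\neq\mu_2^6$.

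\begin{lem}\label{local}
The following hold for left and for right modules.
\begin{itemize}
\item[(1)] If $Y=G(m,p,3)$ with $p<m$, then \eqref{R} forces $v=0$.
\item[(2)] If $Y$ is $A_3$, $H_3$ or $G_{25}$, then \eqref{R} holds if and only if $\Gamma$ fixes the image of $v$ under $u$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We may take $H_1$, $H_2$, $L$ to be $x_1=x_2$, $x_3=0$, $x_1=x_3$. Then $\varphi(L,H_1)$ is a nonzero multiple of a transposition, and $\varphi(L,H_2)=0$.

(2) For $A_3$ and $H_3$ we have $\varphi(L,H_i)=\mu s_i$ for a single reflection $s_i$, so the condition for $L$ says that $s_1s_2$ fixes $v$. This rotation carries $H_2$ to $H_1$. In $A_3$ it exchanges them, and in $H_3$ it permutes the frame cyclically. In both cases it generates $\Gamma$ together with $G_P$.

For $G_{25}$ put $g=r^{-1}r_1^{-1}r_2r$. Direct calculation gives
\[
g:(\alpha_1,\alpha_2,\alpha_3)\mapsto(\omega\alpha_3,\alpha_1,\omega^2\alpha_2),\qquad
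g\kappa_2:(\alpha_1,\alpha_2,\alpha_3)\mapsto(-\omega^2\alpha_2,-\alpha_1,-\omega\alpha_3).
\]
So we may take $\gamma=g\kappa_2$, and then $g\gamma\in\kappa_1G_P$. By \eqref{g4}, the condition for $L=(1,1,1)^\perp$ is
\[
(1-g)(\mu_1-\mu_2\gamma)v=0.
\]
The other eight conditions are obtained by replacing $g$ with its diagonal conjugates. The solutions of \eqref{R} form a $\gamma$-stable space, so each satisfies $(1-g)uv=0$. Since $\Gamma=\langle G_P,g\rangle$, this proves one implication. The other holds because $\gamma$ normalizes $\Gamma$ and $(\mu_1-\mu_2\gamma)v=(\mu_1-\mu_2\gamma)uv$.

Transposition of matrices sends $\varphi(L,H)$ to $\varphi(\bar H,\bar L)$ and preserves $\Gamma$ and $\gamma G_P$. This gives the statements for right modules.
\end{proof}

\subsection{The standard modules}

For a collection $A$ and a representation $\theta$ of $N_A$, write $\Ind_{N_A}^G\theta=\bigoplus_{A'\in GA}\theta_{A'}$. For a collection $C$, let $\pi_C$ be the coordinate projection onto the sum of the fibres with $A'\supset C$.

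\begin{defi}
A pair $a=(A,\theta)$ with $\theta$ irreducible is \emph{admissible} if $G_A$ acts trivially on $\theta$, and every $v\in\theta_A\subset\Ind_{N_A}^G\theta$ satisfies \eqref{R} for all $P\subset A$ and all $Y$.
\end{defi}

For such a pair put $\Delta_h(a)=\C[h]\otimes\Ind_{N_A}^G\theta$. For $v\in\theta_{A'}$ define
\begin{equation}\label{act}
e_Hv=\begin{cases}
t_Hv&\text{if }H\in A',\\
0&\text{if $H$ is transverse to all members of }A',\\
\varphi(H,L)v&\text{if $L\in A'$ is non-transverse to }H.
\end{cases}
\end{equation}
By admissibility the choice of $L$ does not matter.

\begin{prop}[compare \cite{An}]
Formula \eqref{act} makes $\Delta_h(a)$ a $\B$-module.
\end{prop}

\begin{proof}
Write $\Delta^C=\pi_C\Delta_h(a)$. The operator $e_H$ has image in $\Delta^{H}$ and equals $t_H$ there. This and equivariance give all relations except (4). If $H$ is transverse to $K$ and $L$, then the reflections in $\varphi(K,L)$ stabilize $H$. In particular $e_K$ preserves $\Delta^H$ for $K\pitchfork H$.

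Let $P=\{H,K\}$ be transverse and $v\in\theta_{A'}$. Clearly $[e_H,e_K]v=0$ if $A'$ meets $P$, or if all its members are transverse to $H$ and $K$. If $L\in A'$ is transverse to $H$ and non-transverse to $K$, then $e_He_Kv=\varphi(K,L)e_Hv=e_Ke_Hv$. So we may assume that some $L\in A'$ links $P$. Let $Y$ be the corresponding parabolic subgroup. For every $v\in\Delta^L$ we have
\begin{equation}\label{comm}
e_He_Kv=\sum_{sL=K}\mu_s\,s\,e_{s^{-1}H}v ,
\end{equation}
and each $L'=s^{-1}H$ here is a hyperplane of $Y$ transverse to $L$.

If $Y=G(m,p,3)$ with $p<m$, then $\Delta^{\{L,L'\}}=0$ by Lemma \ref{local}. The same is true for $Y=G_{26}$: relation \eqref{26a} below cannot hold in a fibre, since its three terms lie in different fibres. In these cases both products vanish. The extra relation of $\B$ for $G_{26}$ follows too.

If $Y=A_3$, then $L'$ is unique, and the two products are $\mu se_{L'}v$ and $\mu s'e_{L'}v$. The element $s^{-1}s'$ stabilizes $\{L,L'\}$, so it fixes $e_{L'}v$ by Lemma \ref{local}.

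Let $Y=H_3$ or $G_{25}$, and let $T=\{L,L_2,L_3\}$ be the frame of $Y$ through $L$. All $t_H$ have a common value $t$. Suppose first that $A'\cup T$ is a collection. Then $e_{L_i}v=t\pi_{L_i}v$, and \eqref{comm} gives
\[
[e_H,e_K]v=t\,\pi_P\big(\varphi(K,L)-\varphi(H,L)\big)v .
\]
For the natural invariant Hermitian form, $\pi_Pu=u\pi_P$ is an orthogonal projection. By admissibility $\Gamma$ fixes its image. So $\Gamma$ also fixes this operator on the right, and Lemma \ref{local} gives $\pi_P\varphi(K,L)=\pi_P\varphi(H,L)$.

It remains to treat arbitrary $A'$ in rank $4$. If a member $L''$ of $A'$ links $\{L_2,L_3\}$, the relevant parabolic subgroup is the one orthogonal to $\alpha_L$. Its frame through $L''$ lies in the frame of $G$ containing $A'$. So the cases already treated give $[e_{L_2},e_{L_3}]v=0$. Put
\[
v'=te_{L_2}v+te_{L_3}v-e_{L_2}e_{L_3}v.
\]
Then $e_{L_i}v'=t^2e_{L_i}v$, so $t^2[e_H,e_K]v=[e_H,e_K]v'$ by \eqref{comm}. As $v'\in\Delta^{\{L,L_2\}}+\Delta^{\{L,L_3\}}$, this vanishes by the previous paragraph.
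\end{proof}

We put $\Delta(a)=\Delta_h(a)/h\Delta_h(a)$.

\subsection{The group $G_{26}$}

\begin{prop}\label{g26}
Let $G=G_{26}$. The kernel of $B\to B'$ is zero unless all $\mu_s$ are equal and all $\tau_H$ vanish. In that case it is killed on both sides by all $e_H$, and as a $G$-bimodule it is $\End(M)\oplus\End(\bar M)$, where $M=V\otimes\det^2$.
\end{prop}

\begin{proof}
There are $12$ hyperplanes of order $3$, and $9$ of order $2$ with parameter $\mu$. All transverse pairs are conjugate to $P=\{H,K\}$, where $H$ is $x_3=0$ and $K$ is $x_1=x_2$. There are no transverse triples, so the kernel is $\C Ge_P\C G$.

Let $v\neq0$ be $G_P$-fixed and satisfy \eqref{R}. One side of \eqref{R} is always zero, because $H$ and $K$ are not conjugate. The hyperplane $x_1=0$ gives
\begin{equation}\label{26a}
(1+r_1+r_1^2)v=0 .
\end{equation}
Let $\iota=-\mathrm{Id}\in G$, and let $s_j$ be the reflection of order $2$ along $(1,-\omega^j,0)$. By \eqref{g4}, the hyperplanes $(1,\omega^j,1)^\perp$ give
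\begin{equation}\label{26b}
(\mu_1+\mu_2\,\iota s_j)v=0\qquad(j=1,2).
\end{equation}
The hyperplanes $x_1=x_3$ and $K$ lie in the parabolic subgroup $G(3,1,2)$ fixing $(1,1,1)$, whose centre is generated by $\kappa=\omega r^{-1}$. Three reflections carry one to the other, and on $G_K$-fixed vectors they differ by powers of $\kappa$. This gives
\begin{equation}\label{26c}
(\mu+\mu_1\kappa^{-1}+\mu_2\kappa)v=0 .
\end{equation}

By \eqref{26b} we have $s_1v=s_2v$, that is, $r_1v=r_2v$. Decompose $v$ under the central element $r_1r_2r_3$. By \eqref{26a} there are at most two components, with eigenvalues $\omega$ and $\omega^2$. Replace $v$ by a nonzero component. By \eqref{26b}, the line $\C v$ is stable under $N_H$. So each hyperplane of order $3$ determines a line in $\C Gv$.

By \eqref{26c} and its conjugates, any two of the four lines belonging to a parabolic $G_4$ span a space containing all four. Starting from $\alpha_3$, $\alpha_1$, $(1,1,1)$, we reach in turn all $(1,1,\omega^k)$, all $(\omega^j,1,\omega^k)$, and $\alpha_2$. Hence $\dim\C Gv\le3$. The centre of the normal Heisenberg subgroup of order $27$ acts nontrivially, so $\C Gv$ is a twist of $V$ or $\bar V$ by a linear character. Since $r_1r_2^{-1}$ and $G_P$ fix $v$, it is $M$ or $\bar M$, with $v\in\C\alpha_3$.

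On these modules $\iota=-1$, and $\kappa$ has eigenvalues $\omega$ and $\omega^2$ only. So \eqref{26b} and \eqref{26c} give $\mu=\mu_1=\mu_2$. Now let $v$ be a component of $e_P\in B$, and let $p_L$ be the projection onto the $G_L$-fixed vectors. The group $N_L$ is irreducible on $p_LM$, so $e_L$ acts on the left ideal $\C Gv$ as $\tau_Lp_L$. For $L=(1,\omega,1)^\perp$, and for $L$ given by $x_1=x_3$, we have $e_Lv=0$ and $p_Lv\ne0$. Thus both loop parameters vanish. By transposition each component also generates a right $G$-module of dimension at most $3$. So the kernel has dimension at most $18$.

Conversely, let all $\mu_s$ be equal and all $\tau_L$ be zero. The expressions \eqref{26a}--\eqref{26c} show that $\varphi(L',L)$ vanishes on $p_LM$ for all $L'\ne L$. On $M\oplus(\bigoplus_Lp_LM)\oplus M$ define
\[
e_L\big(m,(y_{L'}),m'\big)=\Big(0,\ p_Lm\text{ in position }L,\ \sum_{L'\pitchfork L}p_Ly_{L'}\Big).
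\]
Then $\varphi(L',L)e_L=0$. Also $e_Le_{L'}=0$ unless $L\pitchfork L'$, when it is the nonzero map $p_Lp_{L'}$ from the first copy of $M$ to the last. So this is a $B$-module, and the kernel maps onto $\End(M)$. The same holds for $\bar M\not\cong M$. Comparing dimensions completes the proof.
\end{proof}

\section{A Basis for All Loop Parameters}

\subsection{The elements $f_a$}

Write $\ep_\theta\in\C N_A$ for the central idempotent of $\theta$.

\begin{prop}\label{fa}
There is a $G$-stable set of admissible pairs $a=(A,\theta)$, and there are elements $f_a\in\B$ with $wf_aw^{-1}=f_{wa}$, such that:
\begin{itemize}
\item[(1)] $f_a=\ep_\theta e_{A_0}=e_{A_0}\ep_\theta$ for some $A_0\subset A$;
\item[(2)] $f_a$ commutes with $N_A$, and $e_Hf_a=f_ae_H=t_Hf_a$ for all $H\in A$;
\item[(3)] every $e_C$ is a $\C[h]$-linear combination of the $f_a$;
\item[(4)] if $b=(C,\eta)$ is in the set and $C\subset A$, then $\ep_\eta f_a\in f_b\B$ and $f_a\ep_\eta\in\B f_b$.
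\end{itemize}
\end{prop}

\begin{proof}
We attach to certain collections $A$ elements $f$ satisfying (2), and let the $f_a$ be the nonzero elements $\ep_\theta f$. For $|A|\le1$ take $f=e_A$. For $G_{26}$ nothing more is needed.

\medskip
\emph{Case 1: $G$ is not $H_3$, $H_4$, $G_{25}$, $G_{26}$ or $G_{32}$.} Call a collection \emph{good} if none of its pairs lies in a parabolic $G(m,p,3)$ with $p<m$. By Lemma \ref{local}, $e_C=0$ unless $C$ is good. For a good pair every $Y$ is of type $A_3$. A \emph{quadruple} is a good collection of four hyperplanes whose roots are all non-orthogonal to one root $\alpha_L$.

Let $C$ be good, and let $\alpha_L$ be non-orthogonal to three of its roots $\beta_1,\beta_2,\beta_3$. We may normalize so that $\langle\alpha_L,\beta_i\rangle=\frac12$. These four roots generate a system $D_4$, which contains $\beta_4=2\alpha_L-\beta_1-\beta_2-\beta_3$. Any other root of $C$ has inner product of modulus $0$ or $\frac12$ with $\alpha_L$. So it is orthogonal to this $D_4$ or proportional to $\beta_4$.

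Let $Q$ consist of the hyperplanes of $\beta_1,\dots,\beta_4$. For $i<j\le3$, the group $\Gamma$ of the $A_3$ spanned by $\beta_i,\beta_j,\alpha_L$ contains an element $g_{ij}$ inducing on $Q$ the double transposition that exchanges $i$ and $j$. It fixes the roots of $C\setminus Q$. Every pair in $C\cup Q$ lies in $C$, $g_{12}C$ or $g_{13}C$. Hence $C\cup Q$ is good and $Q$ is a quadruple. By Lemma \ref{local}, $g_{ij}$ fixes the product of the first three $e$'s on both sides. Conjugating by $g_{ij}$, we find that
\begin{equation}\label{exch}
e_{Q\setminus\{H\}}\ \text{ does not depend on }H\in Q .
\end{equation}

Adjoin such fourth members to $C$ as long as possible, as in the admissible closure of \cite{CFW}. We obtain a good collection $A$. The previous paragraph shows that $\Gamma\subset N_A$ for every pair $P\subset A$ and every $Y$.

The quadruples in $A$ are the circuits of a matroid. Indeed, let $Q\ne Q'$ be quadruples with $H\in Q\cap Q'$, and choose $H'\in Q\setminus Q'$. Some element $g$ as above preserves $Q$, exchanges $H$ and $H'$, and fixes the members of $A\setminus Q$. Then $gQ'$ is a quadruple in $(Q\cup Q')\setminus\{H\}$. This is the circuit elimination axiom.

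Any two bases of a matroid are connected by single exchanges. By \eqref{exch}, the element $f=e_{A_0}$ is therefore the same for all bases $A_0$ of $A$. Every subset of $A$ without a quadruple extends to a basis. This gives (2) and (4). It also shows that $G_A$ and all the groups $\Gamma$ fix $f$, so every $\theta$ with $\ep_\theta f\ne0$ gives an admissible pair. Finally $C$ spans the matroid, so $e_C$ is a product of $f$ and some $t_H$'s. This gives (3).

\medskip
\emph{Case 2: $G$ is $H_3$, $H_4$, $G_{25}$ or $G_{32}$.} Let $P$ be a pair in a frame $F$. For $k\in F\setminus P$ let $u_{P,k}$ and $\Gamma_{P\cup k}$ belong to the parabolic subgroup spanned by $P\cup k$. For fixed $P$ the $u_{P,k}$ commute modulo $G_P$, because a commutator of the elements $\gamma$ fixes the roots of $F\setminus P$. They also commute with $e_P$ and with the $e_k$. For $P\subset A\subset F$ put
\begin{align*}
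f'_A&=e_P\prod_{k\in A\setminus P}u_{P,k}\prod_{k\in F\setminus A}(1-u_{P,k})&&(|A|\ge3),\\
f''_A&=e_A\prod_{k\in F\setminus P}(1-u_{P,k})&&(|A|\ge2).
\end{align*}

For a triple $T=P\cup k$, the group $\Gamma_T$ fixes $e_T$ on both sides. For $H_3$ this is Lemma \ref{local}. For $G_{25}$ the stabilizer of $T$ commutes with $e_T$ and acts on it through $S_3$. The annihilator of $e_T$ in $\C S_3$ is an ideal containing $(1-g)u$, where $g$ is a $3$-cycle. This element is nonzero in the $2$-dimensional representation, where $\gamma$ has two eigenvalues. So the ideal contains $1-g$.

Thus for $k\in A\setminus P$ the group $\Gamma_{P\cup k}$ fixes $f'_A$ and $f''_A$ on both sides. Conjugating by these groups, we see that $f'_A$ and $f''_A$ do not depend on $P\subset A$. Hence they satisfy (2). For either element $f$, every $P\subset A$ and every $Y$, either $uf=0$, or $\Gamma\subset N_A$ and $\Gamma$ fixes $f=uf$. So the resulting pairs are admissible by Lemma \ref{local}.

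For $k\in A\setminus P$, the element $u_{P,k}$ acts as $1$ on the $\theta$ coming from $f'_A$, and as $0$ on those coming from $f''_A$. So no pair arises twice. Statement (1) holds with $A_0=P$ for $f'_A$ and with $A_0=A$ for $f''_A$. In (4), the element $f_a$ is divisible on each side by $e_{C_0}$, unless $a$ comes from $f'_A$ and $b$ from $f''_C$ with $|C|\ge3$. In that case the values of $u_{P,k}$ give $\ep_\eta f_a=f_a\ep_\eta=0$.

For (3), let $A=P\cup j$ and $F=A\cup k$. The element $y=e_kf'_A$ is fixed on both sides by $\Gamma_A$ and $\Gamma_{P\cup k}$. These groups generate all even permutations of $F$, including one that preserves $P$ and exchanges $j,k$. Since $u_{P,j}y=y$ and $u_{P,k}y=0$, we get $y=0$. Now insert $1=\prod_k\big(u_{P,k}+(1-u_{P,k})\big)$ into $e_C$, where $P\subset C$. The result is
\[
e_C=f''_C+t^{|C|-2}\sum_{C\subset A\subset F,\ |A|\ge3}f'_A .\qedhere
\]
\end{proof}

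We put $d(a)=|A_0|$ and $t_a=\prod_{H\in A_0}t_H$, so that $f_a^2=t_af_a$. Thus $d(a)=|A|$ for $|A|\le2$. In Case 1, $d(a)$ is the largest size of a subset of $A$ containing no quadruple. In Case 2 it is $2$ for pairs coming from $f'_A$, and $|A|$ for pairs coming from $f''_A$.

\subsection{The basis and the cellular structure}

For $b=(C,\eta)$ put $\pi_b=\ep_\eta\pi_C$. This is a projection of $\Delta_h(a)$ of rank $I_{ab}\,\eta(1)$. It is zero unless $n(b)<n(a)$ or $b$ is conjugate to $a$. By Proposition \ref{fa}, $f_b$ maps $\Delta_h(a)$ into $\pi_b\Delta_h(a)$ and acts there as $t_b$.

The \emph{Gram matrix} of $\Delta_h(a)$ is the operator
\[
\Phi_a=\sum_{w\in G/N_A}wf_aw^{-1}\in\End(\Delta_h(a)).
\]
It commutes with $G$, and $f_a$ acts as $\pi_A\Phi_a$. By \eqref{act}, $e_H-h\pi_H$ is constant in $h$. So $f_a$ has degree at most $d(a)$, and its coefficient of $h^{d(a)}$ is $\ep_\theta\pi_{A_0}$. Since $f_ae_H=t_Hf_a$, this coefficient is unchanged on right multiplication by $\pi_H$ for $H\in A$. It therefore equals $\pi_A$, and
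\begin{equation}\label{monic}
\Phi_a=h^{d(a)}\,\mathrm{Id}+\text{terms of lower degree}.
\end{equation}

The element $wf_aw'$ acts as $w\pi_Aw'\,\Phi_a$. The operators $w\pi_Aw'$ span $\End_\C(\Ind\theta)$, while $\dim\C Gf_a\C G\le|G:N_A|^2\theta(1)^2$. So for every $T\in\End_\C(\Ind\theta)$ there is a unique $C^a_T\in\C Gf_a\C G$ acting as $T\Phi_a$. Extend this notation $\C[h]$-linearly.

\begin{prop}\label{basis}
All admissible pairs occur in Proposition \ref{fa}. The elements $C^a_T$, for $a\in\Lambda$ and $T$ a matrix unit, form a $\C[h]$-basis of $\B$. Over $\C(h)$ the algebra is split semisimple with simple modules $\Delta_h(a)$. For $y\in\B$ the matrix $y'=\Phi_ay\Phi_a^{-1}$ is polynomial, and
\begin{equation}\label{cell}
yC^a_T\equiv C^a_{yT},\qquad C^a_Ty\equiv C^a_{Ty'}
\end{equation}
modulo the span of the basis elements with larger $n$.
\end{prop}

\begin{proof}
At first let $a$ run over the classes occurring in Proposition \ref{fa}. By part (3) of that proposition the $C^a_T$ span. Suppose $\sum C^a_{T_a}=0$, and choose $a$ with $T_a\ne0$ and $n(a)$ minimal. Acting on $\Delta_h(a)$ gives $T_a\Phi_a=0$, contrary to \eqref{monic}. So we have a basis.

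Over $\C(h)$ the modules $\Delta_h(a)$ are absolutely simple and pairwise non-isomorphic. Counting dimensions gives semisimplicity. For any admissible $c=(C,\eta)$, the module $\Delta_h(c)$ thus has a summand $\Delta_h(a)$ over $\C(h)$ on which $e_C\ne0$. The image of $e_C$ in $\Delta_h(c)$ is $\eta$, and larger collections act as zero. So $a$ is conjugate to $c$.

The same triangularity shows that the basis elements with $n(a)\ge k$ span the common annihilator of the $\Delta_h(c)$ with $n(c)<k$. Hence congruences as in \eqref{cell} can be tested on the $\Delta_h(c)$ with $n(c)\le n(a)$. This gives the first one. It also shows that $C^a_1y\equiv C^a_{y'}$ for a polynomial matrix $y'$ with $y'\Phi_a=\Phi_ay$, and the second one follows.
\end{proof}

\begin{thm}
We have $\dim B=\sum_{a\in\Lambda}(\dim\Delta(a))^2$, unless $G=G_{26}$, all $\mu_s$ are equal and all $\tau_H$ vanish. In that case the dimension is larger by $18$. If $G$ is a Coxeter group, then $B$ is cellular with cell modules $\Delta(a)$.
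\end{thm}

\begin{proof}
The dimensions follow from Propositions \ref{g26} and \ref{basis}. Let $G$ be a Coxeter group and $(A,\theta)$ an admissible pair, with $A=\{H_1,\dots,H_k\}$. We show that $\theta$ is realizable over $\mathbb R$. Let $W_j$ be the parabolic subgroup fixing the roots of $H_1,\dots,H_j$.

Suppose that $w\in N_A\cap W_j$ moves $H_{j+1}$. Then $H_{j+1}$ and $wH_{j+1}$ belong to one irreducible component of $W_j$, and some root of that component is non-orthogonal to both of their roots. (In a shortest chain of non-orthogonal roots, two consecutive inner terms $\beta,\beta'$ could be replaced by $s_\beta\beta'$.) By Lemma \ref{local} the resulting $Y\subset W_j$ is $A_3$ or $H_3$. Its subgroup $\Gamma$ lies in $\ker\theta$, and contains an element carrying $wH_{j+1}$ to $H_{j+1}$.

Since also $G_A\subset\ker\theta$, induction on $j$ gives $N_A=(\ker\theta)W_k$. All representations of the Coxeter group $W_k$ are realizable over $\mathbb R$ \cite{GP}, and so is $\theta$.

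Choose a real orthonormal basis of each $\Ind\theta$, adapted to the fibres. Let $*$ be the anti-involution with $w^*=w^{-1}$ and $e_H^*=e_H$ \cite[Lemma 5.5]{Ch1}. It fixes $f_a$, so it sends $C^a_T$ to $C^a_{T^t}$. Together with \eqref{cell}, this gives the axioms of \cite{GL}.
\end{proof}

\section{The Sum Formula and the Blocks}

\subsection{A central element}

\begin{lem}\label{z}
The element $z=\sum_s\mu_ss-\sum_He_H$ is central in $\B$. It acts on $\Delta_h(a)$ as $z_a-n(a)h$.
\end{lem}

\begin{proof}
Clearly $z$ commutes with $G$. Relations (4) and (5) give
\[
\Big[e_K,\sum_He_H\Big]=\Big[e_K,\sum_{sK\ne K}\mu_ss\Big],
\]
and the other reflections commute with $e_K$. So $z$ is central, and it acts as a scalar by Proposition \ref{basis}. The scalar is found by taking traces, since $e_H$ has the same trace as $t_H\pi_H$.
\end{proof}

\subsection{An enlargement of the algebra}

When a loop parameter vanishes, the classes $[\Delta(a)]$ can be linearly dependent. We pass to a larger algebra for which they are always independent.

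From now on $\Lambda$ is a set of representatives. Fix $\xi\in\C$, and let $\OO=\C[[h-\xi]]$, with maximal ideal $\mathfrak m$ and fraction field $\K$. Write $\Delta_\OO(a)=\OO\otimes_{\C[h]}\Delta_h(a)$ and $\nabla_\OO(a)=\Phi_a^{-1}\Delta_\OO(a)$. Both lattices are $\B_\OO$-stable by Proposition \ref{basis}. The elements $p_b=f_b/t_b$ are idempotents of $\B_\K$. Put
\[
S=\bigoplus_{b,b'\in\Lambda}S_{bb'},\qquad S_{bb'}=t_{b'}^{-1}\big(\B_\OO\cap p_b\B_\K p_{b'}\big),
\]
\[
\tD(a)=\bigoplus_b\pi_b\Delta_\OO(a),\qquad\tN(a)=\bigoplus_bf_b\nabla_\OO(a).
\]
The direct sums are external, and $S$ lies in the semisimple matrix algebra $\bigoplus p_b\B_\K p_{b'}$. Both $\tD(a)$ and $\tN(a)$ are lattices in its simple module $\bigoplus_bp_b\Delta_\K(a)$.

\begin{lem}\label{S}
\begin{itemize}
\item[(1)] $S$ is an $\OO$-algebra with orthogonal idempotents $1_b=p_b\in S_{bb}$. The module $S_{bb'}$ is spanned by the $C^a_T/t_{b'}$ with $T=\pi_bT\pi_{b'}$. For $p=\sum_{n(b)=0}1_b$ we have $pSp=\B_\OO$.
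\item[(2)] $\tD(a)\subset\tN(a)$ are $S$-modules, and every $\OO$-linear map $\tN(a)\to\tD(a)$ is the action of an element of $S$.
\item[(3)] The length of $1_b(\tN(a)/\tD(a))$ is $\ord_\xi g_{ab}$. Here $g_{ab}$ is a polynomial independent of $\xi$, of degree $(d(a)-d(b))I_{ab}\,\eta(1)$ for $b=(C,\eta)$.
\end{itemize}
\end{lem}

\begin{proof}
If $T=\pi_bT$, then $C^a_T$ is a combination of elements $\ep_\eta f_{wa}w'$ with $wA\supset C$. So $C^a_T\in f_b\B$ by Proposition \ref{fa}(4). Likewise $C^a_T\in\B f_{b'}$ if $T=T\pi_{b'}$. The $C^a_T$ with $T=\pi_bT\pi_{b'}$ span a direct summand of $\B_\OO$ whose rank is $\dim p_b\B_\K p_{b'}$. They therefore span $\B_\OO\cap p_b\B_\K p_{b'}$, and
\[
\B_\OO\cap p_b\B_\K p_{b'}=f_b\B_\OO\cap\B_\OO f_{b'} .
\]
Let $y=f_by_1=y_2f_{b'}$ belong to this module. Then $(y/t_{b'})f_{b'}=f_by_1$, which shows that $S$ is closed under multiplication and preserves $\tN(a)$. On $\pi_{b'}\Delta_\OO(a)$ the element $y/t_{b'}$ acts as $y_2$, so $S$ preserves $\tD(a)$. For $n(b)=0$ the $p_b$ are the primitive central idempotents of $\C G$, whence $pSp=\B_\OO$.

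Put $\Psi_b=\pi_b\Phi_a/t_b$. Since $C^a_{\pi_b}\in\B f_b$, we have $\Psi_bf_b=\pi_b\Phi_a$. So $\Psi_b$ maps $f_b\nabla_\OO(a)$ onto $\pi_b\Delta_\OO(a)$, and it does so bijectively as the ranks agree. The element $C^a_T/t_{b'}$ acts as $T\Psi_{b'}$. These operators give all linear maps $\tN(a)\to\tD(a)$. As $\tN(a)$ is $S$-stable, it contains $\tD(a)$.

Let $g_{ab}\in\C(h)$ be the determinant of $\Psi_b$ on $\pi_b\Delta_h(a)$. The length in (3) is $\ord_\xi g_{ab}$. This holds for all $\xi$, so $g_{ab}$ is a polynomial. Its degree is given by \eqref{monic}.
\end{proof}

Let $\tL(a)$ be the image of $\tD(a)$ in $\tN(a)/\mathfrak m\tN(a)$. It is nonzero because $g_{aa}=1$, and simple by Lemma \ref{S}(2). Write $[\tD(a)]$ for the class of $\tD(a)/\mathfrak m\tD(a)$ in the Grothendieck group $K_0(S)$ of modules of finite length.

\begin{lem}\label{K0}
The $\tL(a)$ are the distinct simple $S$-modules, and the $[\tD(a)]$ form a basis of $K_0(S)$.
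\end{lem}

\begin{proof}
Let $X$ be simple, and choose $b=(C,\eta)$ with $1_bX\ne0$ and $n(b)$ maximal. The algebra $S_{bb}$ is spanned by $\OO N_Cp_b\cong\OO\otimes\End(\eta)$ and by elements $C^a_T/t_b$ with $n(a)>n(b)$. The latter lie in $S_{ba}S_{ab}$: factor $T$ through the fibre $\theta_A$ and use $f_a=f_a^2/t_a$. So they kill $1_bX$, and they kill $1_b\tL(b)$ for the same reason. Hence $1_bX\cong\eta\cong1_b\tL(b)$, and $X\cong\tL(b)$.

Finally $1_a\tD(a)=\OO\otimes\theta$, and $1_b\tD(a)=0$ for all other $b$ with $n(b)\ge n(a)$. So the $\tL(a)$ are distinct, and the decomposition matrix is unitriangular.
\end{proof}

\subsection{The main theorem}

For $\xi=0$, let $\Delta^i(a)$ be the image of $\Delta_\OO(a)\cap h^i\nabla_\OO(a)$ in $\Delta(a)$. This is the Jantzen filtration. Let $\sim$ be the equivalence relation on $\Lambda$ generated by the pairs $(a,b)$ with $J_{ab}\ne0$ and $z_a=z_b$.

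\begin{thm}\label{main}
\begin{itemize}
\item[(1)] $\det\Phi_a=\prod_{n(b)<n(a)}(h-\xi_{ab})^{J_{ab}\dim\Delta(b)}$, where
\[
\xi_{ab}=\frac{z_a-z_b}{n(a)-n(b)}.
\]
\item[(2)] $\sum_{i>0}[\Delta^i(a)]=\sum_{b:\,z_b=z_a}J_{ab}[\Delta(b)]$.
\item[(3)] $\Phi_a(0)$ is singular if and only if some $b$ has $J_{ab}\ne0$ and $z_b=z_a$.
\item[(4)] The blocks of $B$ are in bijection with the classes of $\sim$, and $\Delta(a)$ belongs to the block of the class of $a$.
\end{itemize}
\end{thm}

\begin{proof}
For each $\xi$, Lemma \ref{K0} defines integers $j_{ac}(\xi)$ by
\[
[\tN(a)/\tD(a)]=\sum_cj_{ac}(\xi)\,[\tD(c)] .
\]
Apply $1_b$ and take lengths. This gives
\begin{equation}\label{ordg}
\ord_\xi g_{ab}=\eta(1)\sum_cj_{ac}(\xi)I_{cb}.
\end{equation}
The left side vanishes for $n(b)\ge n(a)$. So $j_{ac}(\xi)=0$ unless $n(c)<n(a)$.

Let $y$ be central in $\B_\OO$. It acts on $\Delta_\OO(c)$ by a scalar $y_c\in\OO$. The diagonal element $(yp_b)_b$ is central in $S$, and acts on $\tD(c)$ and $\tN(c)$ by the same scalar. Its eigenvalues modulo $\mathfrak m$ split $K_0(S)$ into a direct sum, and each basis element lies in one summand. Therefore
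\begin{equation}\label{cong}
j_{ac}(\xi)\ne0\ \Longrightarrow\ y_a\equiv y_c\pmod{\mathfrak m}.
\end{equation}
Taking $y=z$, Lemma \ref{z} shows that $j_{ac}(\xi)=0$ for $\xi\ne\xi_{ac}$.

Now sum \eqref{ordg} over all $\xi\in\C$. By Lemma \ref{S}(3),
\[
(d(a)-d(b))I_{ab}=\sum_{n(c)<n(a)}j_{ac}(\xi_{ac})I_{cb}.
\]
The left side is the entry of $dI-Id=JI$. As $I$ is invertible, $j_{ac}(\xi_{ac})=J_{ac}$. Thus for every $\xi$ we have
\begin{equation}\label{sum}
[\tN(a)/\tD(a)]=\sum_{c:\ \xi_{ac}=\xi}J_{ac}\,[\tD(c)].
\end{equation}

Apply the exact functor $X\mapsto pX$. The left side becomes $[\nabla_\OO(a)/\Delta_\OO(a)]$, which has length $\ord_\xi\det\Phi_a$. With \eqref{monic} this proves (1). From now on let $\xi=0$. The lattices $\nabla_\OO(a)\cap h^{-i}\Delta_\OO(a)$ have successive quotients $\Delta^i(a)$, and (2) follows.

If $\Phi_a(0)$ is invertible, then $\nabla_\OO(a)=\Delta_\OO(a)$, and hence $\tN(a)\subset\tD(a)$. So all coefficients in \eqref{sum} vanish, by Lemma \ref{K0}. The converse follows from (1). This proves (3).

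For (4), we claim that every composition factor $\tL(b)$ of $\tD(a)/h\tD(a)$ has $b\sim a$. The kernel of the map onto $\tL(a)$ is isomorphic to a submodule of $\tN(a)/\tD(a)$. So the claim follows from \eqref{sum} by induction on $n(a)$.

Write $1\in S$ as a sum of primitive orthogonal idempotents. For a class $\Omega$ of $\sim$, add those which belong to the $\tL(b)$ with $b\in\Omega$. By the claim, the sum acts on $\tD(a)$ as $1$ for $a\in\Omega$ and as $0$ otherwise. It is therefore central, and multiplying by $p$ gives a nonzero central idempotent of $\B_\OO$. Conversely, since $\OO$ is complete, every central idempotent of $B'$ lifts to a central idempotent $y$ of $\B_\OO$. By \eqref{cong}, $y_a\in\{0,1\}$ is constant on the classes of $\sim$. This proves (4) for $B'$.

If $B\ne B'$, then by Proposition \ref{g26} the kernel has square zero, and $B$ acts on each of its two summands through the same simple module on both sides. So an idempotent $y\in B$ lifting a central idempotent of $B'$ satisfies $yB(1-y)=(1-y)By=0$. Hence $B$ and $B'$ have the same blocks.
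\end{proof}

\begin{rem}\rm
Let $G=H_3$ and $\mu=1$, and let $a$ be a frame with the trivial character. Then $n(a)=3$, $d(a)=2$ and $z_a=3-3\tau$. The permutation characters on frames and on hyperplanes are $\chi_1+\chi_4$ and $\chi_1+\chi_4+2\chi_5$, where subscripts are degrees. For $b=(\{H\},1),\chi_1,\chi_4,\chi_5$ we get $J_{ab}=1,1,1,-2$ and $z_b=3-\tau,15,0,3$. So $\det\Phi_a(0)=\tau^5(\tau+4)(\tau-1)^4$. This agrees with direct calculation: the matrix has size $5$, with $\tau^2$ on the diagonal and $\tau$ elsewhere.
\end{rem}

\section{Decomposition Numbers}

Take $\xi=0$. The nonzero modules among the $L(b)=p\tL(b)=\Delta(b)/\ker\Phi_b(0)$ are the distinct simple $B$-modules. Let $D_{ab}$ be the multiplicity of $\tL(b)$ in $[\tD(a)]$. It equals $[\Delta(a):L(b)]$ whenever $L(b)\neq0$. Put
\[
m_{ab}=\sum_{c:\,z_c=z_a}J_{ac}D_{cb}.
\]
This involves only rows $c$ with $n(c)<n(a)$.

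\begin{prop}\label{rec}
Let $b\ne a$. Then $D_{ab}\le I_{ab}$, and $D_{ab}>0$ if and only if $m_{ab}>0$. If $n(a)=1$, then $D_{ab}=I_{ab}$ when $z_a=z_b$, and $D_{ab}=0$ otherwise.
\end{prop}

\begin{proof}
The bound follows by applying $1_b$. By \eqref{sum}, $m_{ab}$ is the total multiplicity of $\tL(b)$ in the terms of positive index of the Jantzen filtration of $\tD(a)/h\tD(a)$. The first of these terms is the kernel of the map onto $\tL(a)$, and it contains the others. This gives the second statement.

If $n(a)=1$, then $\Phi_a(0)=\sum_He_H=\sum_s\mu_ss-z_a$. Its kernel is the sum of the $G$-isotypic components $b$ with $z_b=z_a$, and every $e_H=\pi_H\Phi_a(0)$ vanishes on it.
\end{proof}

\subsection{Low rank cases}

\begin{thm}
Let $G$ be exceptional of rank at most $4$. If $G=G_{32}$, assume $\mu_1^6\ne\mu_2^6$. Then $D_{ab}=\min(1,m_{ab})$ whenever $n(a)\ge2$ and $b\ne a$. With Proposition \ref{rec}, this determines the decomposition matrix.
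\end{thm}

\begin{proof}
By (F1), (F4) and Section 3, pairs with $n(a)\ge2$ occur only for $H_3$, $H_4$, $G_{25}$ and $G_{32}$. It suffices to show $I_{ab}\le1$ for them. Here $A$ is a frame, or a pair in $G_{25}$.

For a frame, the quotient of $N_A$ by the groups $\Gamma$ has order at most $4$. For a pair in $G_{25}$, the group $N_A/G_A$ is cyclic. So $\theta$ is linear. For $C\subset A$, the group $N_C$ is transitive on the conjugates of $A$ containing $C$. If this action has rank at most $3$, then $\pi_C\Delta(a)$ has an endomorphism algebra of dimension at most $3$, and so it is multiplicity free.

For $C\ne\emptyset$ the action is trivial or doubly transitive. For $C=\emptyset$ it is doubly transitive on the $5$ frames of $H_3$ and the $4$ frames of $G_{25}$. It has rank $3$ on the $12$ pairs of $G_{25}$, and on the $40$ frames of $G_{32}$, which are the totally isotropic planes for $Sp_4(3)$.

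There remain the $75$ frames of $H_4$. Here $G/\{\pm1\}=\mathfrak A_5\wr S_2$, the hyperplanes are the elements of the alternating group $\mathfrak A_5$, and the frames are the cosets of its Klein subgroups. The stabilizer of a frame has index $3$ in $\mathfrak A_4\wr S_2$. Inducing in stages gives five distinct characters, of degrees $1,8,16,25,25$.
\end{proof}

\subsection{The $G(m,p,n)$ cases}

For $n\le2$, and for the hyperplanes $x_i=0$, Proposition \ref{rec} applies. For $m=1$, and for $G(2,2,3)=A_3$, see \cite{Mart}. We exclude these cases. Rescaling the $e_H$, we assume that transpositions have parameter $1$. The method is the colour decomposition of \cite{BCD}, combined with Clifford theory as in \cite{BC}. The case of two colours is also used in \cite{LL}.

Let $\hat G=G(m,1,n)$ and $\zeta=e^{2\pi i/m}$, and let $r_i$ multiply $x_i$ by $\zeta$. By Case 1 of Proposition \ref{fa}, the remaining admissible collections are $\hat G$-conjugate to some
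\[
A_k=\{x_1=x_2,\ \dots,\ x_{2k-1}=x_{2k}\},\qquad k\ge1,
\]
apart from one family for $G(2,2,n)$ which is treated at the end. The stabilizer of $A_k$ in $\hat G$, modulo $G_{A_k}$ and the groups $\Gamma$, is $\langle r_1r_2\rangle\times G(m,1,n-2k)$. Its irreducible representations are the pairs $(c,\nu)$. Here $r_1r_2$ acts as $\zeta^c$, and $\nu=(\nu_y)_{y\in\Z/m}$ is a multipartition of $n-2k$.

Induce to $\hat G$ and use \eqref{act} with $h=0$. This gives a $B$-module $\hat\Delta(c,\nu)$, which is a direct sum of modules $\Delta(a)$. Let $\hat L(c,\nu)$ be the corresponding sum of modules $L(a)$. For $|\lambda|=n$, let $\hat L(c,\lambda)$ be the irreducible $\hat G$-module $\lambda$ with all $e_H=0$.

Let $\mu_j$ be the parameter of $r_1^j$ if this is a pseudo reflection of $G$, and $0$ otherwise. For fixed $c$, define numbers $\delta_y=\delta_{c-y}$ by
\begin{equation}\label{delta}
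\sum_y\delta_y=\tau,\qquad\sum_y\delta_y\zeta^{yj}=\mu_{-j}+\mu_j\zeta^{cj}+\sum_{2l=j}\zeta^{cl}\quad(j\ne0).
\end{equation}
Here $\tau$ is the loop parameter of $x_1=x_2$, and all indices lie in $\Z/m$.

Let $d^{\rm Br}(\delta)$ and $d^{\rm w}(\delta)$ denote the multiplicities of simple modules in standard modules for the Brauer category and the oriented Brauer category. These are the decomposition numbers of the Brauer and walled Brauer algebras. They are $0$ or $1$, and are given by explicit diagram rules \cite{Mart,CD,BS}.

\begin{thm}\label{mpn}
In the Grothendieck group of $B$ we have
\[
[\hat\Delta(c,\nu)]=\sum_{|\lambda|\le n}\ \prod_{2y=c}d^{\rm Br}_{\nu_y,\lambda_y}(\delta_y)\prod_{\substack{\{y,c-y\}\\2y\ne c}}d^{\rm w}_{(\nu_y,\nu_{c-y}),(\lambda_y,\lambda_{c-y})}(\delta_y)\ [\hat L(c,\lambda)].
\]
\end{thm}

\begin{proof}
Let $\mathcal D$ be the tensor product of the diagram categories occurring in the formula. It has generating objects $X_y$, with $X_y$ dual to $X_{c-y}$ and of dimension $\delta_y$. The object $X=\bigoplus_yX_y$ is self-dual.

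Evaluate the standard $\mathcal D$-module of $\nu$ at $X^{\otimes n}$. Let $S_n$ permute the factors, and let $r_i$ act as $\zeta^y$ on the summand $X_y$ of the $i$th factor. The resulting $\hat G$-module is induced from $(c,\nu)$. Its fibre at $A_k$ consists of the vectors with $k$ cups of $X$ on the first $2k$ points.

Let $H$ be $x_1=x_2$. We check that the cap followed by the cup of $X$ on the points $1,2$ acts as $e_H$ does in \eqref{act}. It gives $\tau$ on a matching cup, and zero on two through strands. If it meets a cup in one end, it acts by the unique reflection in $\varphi$. If it meets a cup twisted by $r_1^j$ in both ends, it gives the loop $\sum_y\delta_y\zeta^{yj}$.

On the other side, $e_Hr_1^jv=r_1^j\varphi(r_1^{-j}H,H)v$ for $v$ in a fibre containing $H$. The reflections in this sum are $r_1^{-j}$ and $r_2^j$, when they lie in $G$, and the $r_1^{-l}r_2^l(12)$ with $2l=j$. They give the right side of \eqref{delta}.

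So the evaluated module is $\hat\Delta(c,\nu)$. The simple head of the standard $\mathcal D$-module evaluates to the quotient by the common kernel of all maps with $k$ caps, which is $\hat L(c,\nu)$. Evaluation is exact, and multiplicities multiply in an outer tensor product.
\end{proof}

It remains to separate the summands of $\hat\Delta(c,\nu)$. A character of $\hat G/G$ shifts the indices of $\nu$ by some $j\in\frac mp\Z/m\Z$ and replaces $c$ by $c+2j$. By Clifford theory, the number of summands is the order of the stabilizer of $(c,\nu)$. If this is $1$, Theorem \ref{mpn} gives the row of $a$ directly.

Otherwise $p$ is even and the stabilizer is generated by $j=m/2$. Then $\delta_{y+m/2}=\delta_y$, so the shift by $m/2$ is an automorphism $\sigma$ of $\mathcal D$. On every standard or simple module with a $\sigma$-invariant label it induces an involution, which we normalize to exchange the equal Specht factors. This involution commutes with $B$. Its eigenspaces on $\hat\Delta(c,\nu)$ are the two summands $\Delta(a_\pm)$.

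Two composition factors exchanged by $\sigma$ contribute one copy to each summand. An invariant factor occurs once, and inherits its normalized involution up to a sign. The sign is a product over the $\sigma$-orbits of tensor factors of $\mathcal D$. An orbit of two factors contributes $+1$.

A fixed factor is an oriented Brauer category on which $\sigma$ reverses orientations. Its sign is the one for $G(2,2,n')$ with $c=1$, $\tau=2\delta_y$ and $n'$ large and even. For that group the two halves of $\hat L(1,\lambda)$ occur in $\Delta(a_+)$ with multiplicities $1$ and $0$ in some order. Proposition \ref{rec} decides the order, by induction on $n(a)$. This determines the rows of $a_\pm$.

Finally, $G(2,2,n)$ has the further collections $\{x_1=\pm x_2,\dots,x_{2k-1}=\pm x_{2k}\}$. Here the groups $\Gamma$ generate all even sign changes, and $\theta$ is a Specht module for $S_{n-2k}$. By \eqref{act}, $\Delta(a)$ is a cell module of $B_n(\tau)$, pulled back along the surjection $B\to B_n(\tau)$ that forgets signs. Its composition factors are given in \cite{Mart}.

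\begin{rem}\rm
For $G_{33}$, $G_{34}$, $E_6$, $E_7$, $E_8$, and for $G_{32}$ with $\mu_1^6=\mu_2^6$, Proposition \ref{rec} gives the rows with $n(a)\le1$. We have not determined the other rows. When $I_{ab}>1$, the sum formula alone need not distinguish two factors in the first Jantzen layer from one factor in the second.
\end{rem}

\end{document}
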